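# Exact Nonnull Plane Waves in Gravity with Quadratic Lagrangians: The Allowed Mass Ratios

Claude

*Autonomous unpublished manuscript*

**Keywords:** massive gravitational waves; quadratic gravity; periodic solutions.

**Mathematics Subject Classification:** 83C35, 83D05.

## Abstract

Linearized gravity with a quadratic Lagrangian has slower-than-light plane waves of spins 0 and 2, with masses $m_0$ and $m_2$. Whether the full theory has such waves is shown to depend on $\mu=m_0^2/m_2^2$. With no cosmological constant, there are exact, geodesically complete vacuum waves of arbitrarily small amplitude if $41/128<\mu<41/32$ and $\mu\ne41/47$. There are none if $\mu$ lies outside the closed interval. Outside the interval, apart from $\mu=1/4$, every sufficiently small cosmological constant of the appropriate sign is shown to restore them. For equal masses the waves are given by a quadrature, and there are also nonsingular wave packets of arbitrary profile and size. A conserved energy tensor gives the plane waves an invariant rest frame.

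## 1. Introduction

The standard exact gravitational waves of general relativity are null. When terms quadratic in the curvature are added to the Lagrangian, the linearized theory acquires a scalar of mass $m_0$ and a spin 2 field of mass $m_2$ and negative energy [1]. Their plane waves have timelike wave vectors. It does not follow that the nonlinear theory has such waves. A plane wave fills space, and its energy tends to make space expand or collapse, so the linear approximation may fail after a long enough time.

Three lines of work bear on this question. The *first* is the construction of exact pp-waves and Kundt waves [2–6], all of which are built on a null direction.

The *second* is the search by Roberts [7] for nonnull waves in which only the lapse varies. His time-dependent closed-form solutions turn out to be locally symmetric (Section 3), so their wavelike appearance comes from the coordinates. For $m_0=m_2$ he obtained an equation for travelling waves of varying curvature, which he left unsolved. These metrics are products of two surfaces. Giacchini, Kolář, Pravda and Pravdová [8] have since treated static spherical products, and Jizba and Lehečková [9] products in the theory without the Einstein term. Both find the same ratio of couplings to be exceptional.

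The *third* is Bianchi I cosmology. Schmidt [10] found dust-like expansion on average, and Barrow and Hervik [11] studied anisotropic inflation. Oscillations near flat or slowly expanding backgrounds have been examined numerically [12,13]. As far as I know, no nonnull wave that stays near flat space for all time has been constructed for unequal masses, and no criterion for its existence has been given.

Here such a criterion is obtained. A *timelike plane wave* will mean a smooth nonflat vacuum solution on $\mathbb R^4$ which in its rest frame has the form

$$ds^2=-dt^2+g_{ij}(t)\,dx^idx^j. \tag{1.1}$$

The matrix $g_{ij}$ need not be diagonal. The *amplitude* $\delta$ is the $C^3$ norm of $g_{ij}-\delta_{ij}$ on the whole $t$ axis, in units with $m_2=1$. Both squared masses are taken to be positive, and $\mu=m_0^2/m_2^2$. The following three statements are proved.

**(A)** *Let $\Lambda=0$, $41/128<\mu<41/32$ and $\mu\neq41/47$. Then there are timelike plane waves of arbitrarily small amplitude. They are geodesically complete, and their Ricci scalar is periodic and nonconstant.*

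**(B)** *Let $\Lambda=0$, and let $\mu<41/128$ or $\mu>41/32$. Then there is a $\delta_0(\mu)>0$ such that no timelike plane wave has amplitude less than $\delta_0$.*

**(C)** *Let $\mu\notin\{1/4,\,41/47,\,1\}$. Complete timelike plane waves with periodic nonconstant Ricci scalar exist for every sufficiently small $\Lambda>0$ if $\mu>41/128$, and for every sufficiently small $\Lambda<0$ if $\mu<41/32$. Their amplitude tends to zero with $\Lambda$.*

For $\Lambda=0$ this leaves three ratios undecided: $41/128$, $41/47$ and $41/32$. For unequal masses the solutions are exact but are not obtained in closed form. Their stability is not considered.

The method is to cancel the energy of the scalar against that of the spin 2 field, and then to cancel their quartic interaction energy by a choice of polarization. A cancellation of the first kind also underlies static cosmologies with ghost matter [14]. Exact solutions then follow by combining two standard ideas: the long periodic orbits of Birkhoff and Lewis [15], and the closing of orbits by time reversal [16]. Curvature conventions follow [17].

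## 2. Quadratic Lagrangians

The vacuum action is

$$\int\sqrt{-g}\left[R-2\Lambda+\frac{R^2}{6m_0^2}-\frac{C_{abcd}C^{abcd}}{2m_2^2}\right]d^4x. \tag{2.1}$$

From now on $m_2=1$ and $m_0=m=\sqrt\mu$. By the Gauss–Bonnet identity the Lagrangian is equivalent to $R-2\Lambda-R^{ab}G_{ab}+\Delta R^2$, where $\Delta=(1-\mu)/(6\mu)$. The field equations are

$$
\begin{aligned}
&G_{ab}+\Lambda g_{ab}-\Box G_{ab}-2\left(R_{acbd}-\tfrac14g_{ab}R_{cd}\right)R^{cd}\\
&\quad+(1+2\Delta)R\left(R_{ab}-\tfrac14g_{ab}R\right)+2\Delta\,(g_{ab}\Box-\nabla_a\nabla_b)R=0,
\end{aligned}\tag{2.2}
$$

with trace

$$\Box R=\mu(R-4\Lambda). \tag{2.3}$$

## 3. The Metric

Suppose that the components of a metric depend only on a phase $k_ax^a$ whose level surfaces are spacelike. Take the phase as time coordinate, remove the shift by $x^i\to x^i+f^i(t)$, and use proper time. This gives (1.1). Conversely, a Lorentz transformation of the coordinates displays (1.1) as a travelling wave.

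If $\delta$ is small, (1.1) is geodesically complete. Indeed, the momenta $P_i$ of a geodesic are constant. The squared derivative of $t$ with respect to an affine parameter is $g^{ij}P_iP_j+\text{const}$, so all components of the tangent vector are bounded.

Write (1.1) as

$$ds^2=a^2(-d\eta^2+\gamma_{ij}dx^idx^j),\qquad \gamma=e^Te,\qquad\det e=1. \tag{3.1}$$

A prime denotes $d/d\eta$. Choose the frame $e$ to be nonrotating, so that $\Sigma=e'e^{-1}$ is symmetric and traceless. For matrices put $M\cdot N=\operatorname{tr}M^TN$ and $|M|^2=M\cdot M$.

In this frame the metric in parentheses has $R_{i0j0}=-(\Sigma'+\Sigma^2)_{ij}$, $R_{ij}=\Sigma'_{ij}$ and scalar curvature $|\Sigma|^2$. Its Weyl tensor is purely electric, and the electric part is the traceless part of $-\frac12\Sigma'-\Sigma^2$. Since $\operatorname{tr}\Sigma^4=\frac12|\Sigma|^4$, the metric (3.1) has

$$a^4R=6aa''+a^2|\Sigma|^2,\qquad a^4C^2=2|\Sigma'|^2+\tfrac43|\Sigma|^4+\tfrac83(\operatorname{tr}\Sigma^3)'. \tag{3.2}$$

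For diagonal metrics these expressions are well known; see for example [18].

The solutions of [7] belong, after a spatial rotation, to the class

$$ds^2=-N(t,z)^2dt^2+dz^2+(dx^1)^2+(dx^2)^2. \tag{3.3}$$

Locally this is the general product of a plane with a Lorentzian surface, whose curvature is $K=-N_{zz}/N$. The lapse $N=C_+e^{k_ax^a}+C_-e^{-k_ax^a}$ found there has constant $K$. Its Riemann tensor is therefore covariantly constant, and nothing propagates.

## 4. The Field Equations

For the metric (1.1) the left side of (2.2) is translation invariant. On passing to a spatial torus, it therefore vanishes exactly when the action is stationary under translation invariant variations [19]. Variations of the shift are coordinate changes and give no equation.

Replace $R+R^2/(6\mu)$ by $\Phi R-\frac32\mu(\Phi-1)^2$, where $\Phi$ is the usual auxiliary field, equal to $1+R/(3\mu)$ on solutions. Put

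$$a=u-v,\qquad \Phi a=u+v,\qquad\Sigma=\sqrt6\,s.$$

By (3.2), up to a factor 6 and a total derivative, the Lagrangian is

$$
\begin{aligned}
\mathcal L&=-u'^2+v'^2-|s'|^2-\mathcal V,\\
\mathcal V&=\mu(u-v)^2v^2-(u^2-v^2)|s|^2+4|s|^4+\tfrac13\Lambda(u-v)^4.
\end{aligned}\tag{4.1}
$$

Varying $u$ and $v$ gives

$$u''=\tfrac12\partial_u\mathcal V,\qquad v''=-\tfrac12\partial_v\mathcal V. \tag{4.2}$$

The variational derivative of $\mathcal L$ with respect to $s$ is $2\Pi$, where

$$\Pi=s''+(u^2-v^2)s-8|s|^2s. \tag{4.3}$$

Now vary $e$ by $(M+\Omega)e$, where $M$ is symmetric, traceless and of compact support, and $\Omega$ is antisymmetric. The frame remains nonrotating if $\Omega'=-\sqrt6\,[M,s]$, and then $s$ changes by $M'/\sqrt6+[\Omega,s]$. The commutator affects only $|s'|^2$, which it changes by

$$2\operatorname{tr}(\Omega'[s,s'])=-2\sqrt6\,M\cdot[s,[s,s']].$$

Stationarity therefore requires

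$$\Pi'=6[s,[s,s']]. \tag{4.4}$$

A variation $d\eta\to(1+n)d\eta$ of the lapse changes $s$ by $-ns$. It gives the constraint

$$-u'^2+v'^2-|s'|^2+\mathcal V+2\Pi\cdot s=0. \tag{4.5}$$

The left side of (4.5) is a first integral of (4.2)–(4.4).

The scale of $u$ can be eliminated. Let a dot denote $d/d\tau$, where $d\tau=u\,d\eta$, and define

$$h=\dot u/u,\qquad x=v/u,\qquad y=s/u,\qquad p=\Pi/u^3.$$

Then

$$ds^2=(1-x)^2(-d\tau^2+u^2\gamma_{ij}dx^idx^j),\qquad \dot e=\sqrt6\,ye,\qquad R=\frac{6\mu x}{1-x}. \tag{4.6}$$

Using $u''=u^3(\dot h+2h^2)$, $v''=u^3[\ddot x+3h\dot x+(\dot h+2h^2)x]$ and the corresponding formula for $s''$, the field equations become

$$\dot h+2h^2=\mu(1-x)x^2-|y|^2+\tfrac23\Lambda(1-x)^3, \tag{4.7}$$

$$\ddot x+3h\dot x=-\mu x(1-x)^3+\tfrac23\Lambda(1-x)^4, \tag{4.8}$$

$$\ddot y+3h\dot y+y=\left[(1-\mu)x^2+\mu x^3+9|y|^2-\tfrac23\Lambda(1-x)^3\right]y+p, \tag{4.9}$$

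$$\dot p+3hp=6[y,[y,\dot y]]. \tag{4.10}$$

The constraint becomes

$$
\begin{aligned}
h^2={}&(\dot x+hx)^2-|\dot y+hy|^2+\mu(1-x)^2x^2-(1-x^2)|y|^2\\
&+4|y|^4+2p\cdot y+\tfrac13\Lambda(1-x)^4.
\end{aligned}\tag{4.11}
$$

Here $x$ is the scalar mode, and $y$ carries the five polarizations of the spin 2 mode. As checks, (4.8) is equivalent to (2.3), and for $\Lambda=0$ the Kasner metrics satisfy all five equations with $x=0$, $h=|y|=1/(3\tau)$ and $p=y\propto1/\tau$.

## 5. The Averaged Field Equations

In this section $\mu\ne1$. Assign weight 1 to $x,\dot x,y,\dot y$, weight 2 to $h,p$, and weight 4 to $\Lambda$. Let $O_k$ denote a polynomial whose terms all have weight at least $k$. Define

$$A^2=x^2+\dot x^2/\mu,\qquad S=|y|^2+|\dot y|^2,\qquad Z=[y,\dot y],$$

$$D^2=(|y|^2-|\dot y|^2)^2+4(y\cdot\dot y)^2.$$

These are constant along the free oscillations $\ddot x=-\mu x$, $\ddot y=-y$. The constraint says that the energies of the two modes cancel to leading order:

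$$\mu A^2=S+O_3. \tag{5.1}$$

The aim is to remove the oscillating terms from the equation for $h$. Put

$$\xi=x\dot x-y\cdot\dot y,\qquad w=h+\tfrac12\xi.$$

In (4.7) write $2h^2=\frac32h^2+\frac12h^2$, and substitute (4.11) in the second term. Computing $\dot\xi$ from (4.8) and (4.9), and using $-\frac32h^2-\frac52h\xi=-\frac32w^2-w\xi+\frac78\xi^2$, one finds

$$
\begin{aligned}
\dot w={}&-\tfrac32w^2-w\xi+\tfrac78\xi^2+\tfrac32\mu x^3-2\mu x^4-\left(1-\tfrac\mu2\right)x^2|y|^2\\
&-\tfrac{13}2|y|^4-\tfrac32p\cdot y+\tfrac12\Lambda+O_5.
\end{aligned}\tag{5.2}
$$

Write $f\simeq g$ if $f-g=\dot P+O_5$ for some polynomial $P=O_3$. Differentiating $w(x^2-|y|^2)$, $x^2\dot x+2\dot x^3/(3\mu)$ and $p\cdot\dot y$ gives, respectively,

$$w\xi\simeq0,\qquad\mu x^3\simeq3\mu x^4+6x^2\dot x^2,\qquad p\cdot y\simeq|p|^2+6|Z|^2. \tag{5.3}$$

Also, a quartic form $f$ in $x,\dot x,y,\dot y$ satisfies $f\simeq\langle f\rangle$, where the brackets denote the mean along the free oscillations. This holds because differentiation along the free oscillations is diagonalizable on quartic forms, so that $f-\langle f\rangle$ lies in its range. As the two frequencies differ, the means needed are

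$$\langle x^4\rangle=\tfrac38A^4,\qquad\langle x^2\dot x^2\rangle=\tfrac18\mu A^4,\qquad\langle x^2|y|^2\rangle=\tfrac14A^2S,$$

$$\langle|y|^4\rangle=\tfrac14S^2+\tfrac18D^2,\qquad\langle\xi^2\rangle=\tfrac18(\mu A^4+D^2).$$

After (5.3) is inserted, the quartic form in (5.2) therefore has mean

$$\tfrac{139}{64}\mu A^4-\tfrac18(2-\mu)A^2S-\tfrac{13}8S^2-\tfrac{45}{64}D^2-9|Z|^2.$$

Eliminate $A$ by (5.1). It follows that there is a polynomial $W=w+O_3$ such that every solution obeys

$$\dot W=-\tfrac32\left(W^2+|p|^2+Q\right)+\tfrac12\Lambda+O_5, \tag{5.4}$$

where

$$Q=\left(1-\frac{41}{32\mu}\right)S^2+\frac{15}{32}D^2+6|Z|^2. \tag{5.5}$$

To bound $Q$, diagonalize $y$, with eigenvalues $y_i$, and let $\dot y^\perp$ be the part of $\dot y$ orthogonal to $y$. This gives the standard commutator estimate

$$|Z|^2=\sum_{i,j}(y_i-y_j)^2(\dot y^\perp_{ij})^2\le2|y|^2|\dot y^\perp|^2=\tfrac12(S^2-D^2).$$

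Hence

$$\left(1-\frac{41}{32\mu}\right)S^2\le Q\le\left(4-\frac{41}{32\mu}\right)S^2. \tag{5.6}$$

The two coefficients vanish at $\mu=41/32$ and $\mu=41/128$.

## 6. Solutions to the Field Equations

*Cases in which only flat space occurs.* Let $\Lambda=0$, and consider a solution (1.1) of small amplitude $\delta$. Then $\tau$ ranges over the whole line. The quantities $u-1$, $ee^T-1$, $h$, $x$, $\dot x$, $y$, $\dot y$ and $\ddot y$ involve at most three derivatives of the metric, and are $O(\delta)$. By (4.9), so is $p$. Put

$$\rho^2=A^2+S+|h|+|p|.$$

Then $\rho=O(\sqrt\delta)$ and $O_k=O(\rho^k)$. By (5.1) and $W=h+\frac12\xi+O_3$, the quantity $\rho^4$ is bounded above and below by positive multiples of $W^2+|p|^2+S^2$. Below, $c$ and $c'$ are positive constants depending on $\mu$.

Suppose that $\mu>41/32$. For small $\delta$, (5.4) and (5.6) give

$$\dot W\le-c\rho^4\le-c'W^2.$$

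If $W$ were nonzero anywhere, it would diverge at a finite time in the past or the future. Thus $W\equiv0$, so $\rho\equiv0$ and the metric is flat.

Suppose next that $\mu<41/128$. Now $Q$ is negative, and the signs of the other two terms in (5.4) must be reversed. Equations (4.9) and (4.10) give $\dot Z+3hZ=[y,p]$ and $\dot p+3hp=6[y,Z]$. Therefore

$$B=u^3(p+\sqrt6\,Z)\,ee^T\quad\text{obeys}\quad\dot B=\sqrt6\,(yB+By).$$

Define

$$V=\operatorname{tr}\left[B\left(\frac1{2\sqrt6}+\dot y-\sqrt6\,y^2\right)\right],\qquad l=\ln u+\tfrac14(x^2-|y|^2).$$

Since $\operatorname{tr}(Zp)=0$, $\dot l=w$ and $l=O(\delta)$,

$$\dot V=\operatorname{tr}[B(\ddot y+y-12y^3)]=|p|^2+O(\sqrt\delta\rho^4),\qquad \frac{d}{d\tau}(lW)=W^2+O(\sqrt\delta\rho^4).$$

The function $\widetilde W=(1+2l)W+2V$ is $O(\rho^2)$. For small $\delta$ it satisfies

$$\frac{d\widetilde W}{d\tau}=\tfrac12W^2+\tfrac12|p|^2-\tfrac32Q+O(\sqrt\delta\rho^4)\ge c\rho^4\ge c'\widetilde W^2. \tag{6.1}$$

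As before, $\widetilde W\equiv0$ and the metric is flat. This proves (B).

*Equal masses.* For the product metric (3.3), let $\mathsf g$ be the metric of the Lorentzian surface. The two blocks of (2.2) are

$$
\begin{aligned}
(\Lambda+2\Delta K^2)\,\mathsf g+4\Delta(\mathsf g\,\Box-\nabla\nabla)K&=0,\\
\Lambda-K-2\Delta K^2+(1+4\Delta)\Box K&=0.
\end{aligned}\tag{6.2}
$$

If $\Delta\ne0$, eliminating $\Box K$ with the trace of the first equation shows that $K^2/\mu+K$ is constant. Thus $K$ is constant, and the class (3.3) contains no waves for unequal masses. If $\Delta=0$, the equations reduce to

$$\Lambda=0,\qquad\Box K=K. \tag{6.3}$$

Forms of this equation appear in [7–9]. Here it is integrated twice and solved globally.

Take conformal coordinates, again called $t$ and $z$, so that

$$ds^2=e^{2\varphi}(-dt^2+dz^2)+(dx^1)^2+(dx^2)^2. \tag{6.4}$$

Then $K=-\Box\varphi$, and (6.3) says that $K+\varphi$ is a function of $t+z$ plus a function of $t-z$. Both functions can be absorbed into $\varphi$ by reparametrizing the null coordinates. The general local solution of (6.3) is therefore $K=-\varphi$, where

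$$\varphi_{tt}-\varphi_{zz}+\varphi e^{2\varphi}=0. \tag{6.5}$$

The potential for this equation is $U=\frac14[1+(2\varphi-1)e^{2\varphi}]$. Its only critical point is the minimum $U(0)=0$, and its limits at $-\infty$ and $+\infty$ are $\frac14$ and $\infty$. Consequently, for every $0<E<\frac14$ and every $|\upsilon|<1$, the quadrature

$$\int\frac{d\varphi}{\sqrt{2E-2U(\varphi)}}=\frac{t-\upsilon z}{\sqrt{1-\upsilon^2}} \tag{6.6}$$

gives a periodic wave with $R=-2\varphi$. Taking $\upsilon=0$ and $E\to0$ proves (A) for $\mu=1$.

There are also wave packets. Give (6.5) any smooth initial data of compact support, with energy $\mathcal E$. For as long as the solution exists,

$$\left|\int_0^{\varphi(t,z)}\sqrt{2U}\,d\varphi\right|\le\int_{-\infty}^{\infty}|\varphi_z|\sqrt{2U}\,dz\le\mathcal E.$$

Thus $\varphi$ is uniformly bounded. D'Alembert's formula then shows that the solution is global and smooth, with $\varphi_t=O(1+|t|)$.

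Along a causal geodesic, let $P$ be $e^{2\varphi}$ times the affine derivative of $t$. The geodesic equation makes $d(P^2)/dt$ a constant multiple of $e^{2\varphi}\varphi_t$. Hence $P=O(1+|t|)$, and the affine length $\int e^{2\varphi}dt/P$ diverges in both directions. These spacetimes have bounded curvature $K$ and complete causal geodesics, however large the data.

## 7. Solutions with Unequal Masses

It remains to prove (A) for $\mu\ne1$, and (C). Throughout this section $\mu\notin\{1/4,41/47,1\}$.

*Polarizations.* Restrict $y$ and $p$ to one of two planes of traceless symmetric matrices, labelled by $\kappa$. For $\kappa=0$ the matrices are diagonal. For $\kappa=1$ their third row and column vanish. Identify the plane isometrically with $\mathbb C$, and put $\ell=\operatorname{Im}(\bar y\dot y)$. Then

$$[y,[y,\dot y]]=2i\kappa\ell y,\qquad|Z|^2=2\kappa\ell^2,\qquad D^2=S^2-4\ell^2.$$

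Since $\dot\ell+3h\ell=\operatorname{Im}(\bar yp)$, equation (4.10) is solved by

$$p=12i\kappa\ell q,\qquad\dot q=y-12\kappa(y\cdot q)q. \tag{7.1}$$

The new variable $q$ lies in the same plane and measures the distortion of the metric. The matrix $H=ee^T$ obeys $\dot H=\sqrt6(yH+Hy)$, and this is solved by

$$H=\exp(2\sqrt6\,q)\quad(\kappa=0),\qquad H=\frac{1+2\sqrt6\,q}{\sqrt{1-12|q|^2}}\quad(\kappa=1). \tag{7.2}$$

The second formula refers to the upper $2\times2$ block, with $H_{33}=1$. Choose $e(0)=H(0)^{1/2}$ and $u(0)=1$. The matrices $\gamma$ and $H$ have the same eigenvalues. It is therefore enough to find solutions for which $h,x,\dot x,y,\dot y,q$ and $\ln u$ are small for all time. The equations then make the higher derivatives small as well.

Equations (4.7)–(4.9), (4.11) and (7.1) are invariant under rotations of $\mathbb C$. They are also invariant under

$$(\tau,h,x,y,q)\to(-\tau,-h,x,\bar y,-\bar q).$$

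A state with $y\neq0$ is fixed by such a reflection, taken about the axis through $y$, when

$$h=\dot x=y\cdot\dot y=y\cdot q=0. \tag{7.3}$$

If (7.3) holds at $\tau=0$ and at $\tau=T$, repeated reflection extends the solution to all time. The sizes of all the variables stay the same as on $[0,T]$, and $x$ has period $2T$. Since $h$ is odd about both endpoints, $u$ also has period $2T$. The problem is thus reduced to a boundary value problem on a finite interval.

*Normal form.* Give $q$ weight 1, so that $p=O_3$. Introduce

$$X=x-i\dot x/m,\qquad Y_\pm=\tfrac12(y\mp i\dot y),\qquad r=q+\dot y.$$

Then $A=|X|$, $S=2(|Y_+|^2+|Y_-|^2)$ and $\ell=|Y_+|^2-|Y_-|^2$. The equations are

$$\dot X=imX-\frac imf_0,\qquad\dot Y_\pm=\pm iY_\pm\mp\frac i2f,\qquad\dot r=f-12\kappa(y\cdot q)q,$$

where

$$
\begin{aligned}
f_0&=3\mu x^2-3\mu x^3-3w\dot x+\tfrac32\xi\dot x+O_4,\\
f&=-3w\dot y+\tfrac32\xi\dot y+[(1-\mu)x^2+9|y|^2]y+12i\kappa\ell q+O_4.
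\end{aligned}
$$

A monomial is resonant if its free frequency equals that of the variable in whose equation it occurs. Since $\dot w=O_3$, the usual polynomial change of variables [20] removes the nonresonant terms of weights 2 and 3, leaving errors $O_4$. The mixed terms of frequencies $\pm2\pm m$ in $f_0$ and $\pm2m\pm1$ in $f$ are nonresonant because $m\ne1,\frac12$. The terms that remain are as follows.

In the $X$ equation, the term $3\mu x^2$ adds $A^2(\frac32-\frac12\cos2\theta_0)$ to the free oscillation $A\cos\theta_0$. Substituting back gives a relative frequency shift $-\frac{15}4A^2$. The terms $-3\mu x^3$ and $\frac32x\dot x^2$ give further shifts $\frac98A^2$ and $-\frac3{16}A^2$.

In the $Y_\pm$ equations, use $y\cdot\dot y=i(Y_+\bar Y_--\bar Y_+Y_-)$ and $iq=ir+Y_+-Y_-$. The resonant part of $f$ is

$$\left[\mp3iw+\tfrac12(1-\mu)A^2+9|Y_\pm|^2+\tfrac{33}2|Y_\mp|^2\pm12\kappa\ell\right]Y_\pm.$$

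In the $r$ equation, the resonant parts of $f$ and of $(y\cdot q)q$ are $12i\kappa\ell r$ and $-\frac i2\ell r$.

Keeping the same letters for the transformed variables, the result is

$$
\begin{aligned}
\dot X&=\left(i\omega_0-\tfrac32W\right)X+O_4,\\
\dot Y_\pm&=\left[\pm i\omega-i\left(6\kappa-\tfrac{15}8\right)\ell-\tfrac32W\right]Y_\pm+O_4,\\
\dot r&=18i\kappa\ell r+O_4,
\end{aligned}\tag{7.4}
$$

with

$$\omega_0=m\left(1-\tfrac{45}{16}A^2\right),\qquad\omega=1-\tfrac14(1-\mu)A^2-\tfrac{51}{16}S.$$

Define

$$\alpha=\frac{41}\mu-47,\qquad\beta_1=96\kappa-15,\qquad\beta_2=192\kappa-15.$$

Equations (5.1) and (5.5) then give

$$\omega-\frac{\omega_0}m=\frac{\alpha S}{16}+O_3,\qquad Q=\frac{4\beta_1\ell^2-\alpha S^2}{32}. \tag{7.5}$$

Because $\alpha\ne0$, the ratio of the frequencies can be adjusted by changing the amplitude.

*The long-time limit.* For a large integer $n$, put $\epsilon^2=m/(n\pi)$. Suppose that $\Lambda/\epsilon^4\to\hat\Lambda$ as $n\to\infty$. In the original variables take the initial data

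$$h=\dot x=0,\qquad Y_\pm=\tfrac12\epsilon\sqrt{\sigma(1\pm\lambda)},\qquad r=i\epsilon\zeta, \tag{7.6}$$

where $\sigma>0$, $0<\lambda<1$ and $\zeta$ is real. The implicit function theorem solves the constraint (4.11) with $x=\epsilon\sqrt{\sigma/\mu}+O(\epsilon^2)$. These data satisfy (7.3).

In (5.4) and (7.4), divide each variable by $\epsilon$ to the power of its weight, remove the free rotations, and use the time $\bar\tau=\epsilon^2\tau$. The remainders are then $O(\epsilon)$ on bounded sets. In the limiting system $2\ell/S=\lambda$ is constant, and the rescaled $W$ and $S$ obey

$$\frac{d\hat W}{d\bar\tau}=-\frac32\hat W^2-\frac3{64}(\beta_1\lambda^2-\alpha)\hat S^2+\frac12\hat\Lambda,\qquad\frac{d\hat S}{d\bar\tau}=-3\hat W\hat S, \tag{7.7}$$

with $\hat W(0)=0$ and $\hat S(0)=\sigma$. The solution is constant at $(\sigma,\lambda)=(\sigma_*,\lambda_*)$ if

$$\hat\Lambda=\tfrac3{32}(\beta_1\lambda_*^2-\alpha)\sigma_*^2. \tag{7.8}$$

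For $(\sigma,\lambda,\zeta)$ in a small ball about $(\sigma_*,\lambda_*,0)$, the limiting solution exists on $0\le\bar\tau\le2$, with $X$ and $Y_\pm$ bounded away from zero. By Gronwall's inequality the rescaled exact solutions exist there and converge to it, uniformly on the ball. The rescaled original and transformed variables differ by $O(\epsilon)$, so the original variables can be used from here on.

The phase $\arg X$ increases at the rate $m+O(\epsilon)$. Define $T$ by $\arg X(T)=n\pi$. Then $T$ depends continuously on the data, $\dot x(T)=0$, and $\epsilon^2T\to1$. Put

$$\theta=\tfrac12(\arg Y_+-\arg Y_-),\qquad I=\int_0^1\hat S\,d\bar\tau,$$

with all phases continued from zero. Equations (7.4) and (7.5) give, uniformly on the ball,

$$
\begin{aligned}
\epsilon^{-2}w(T)&\to\hat W(1),\\
\theta(T)-n\pi/m&\to\alpha I/16,\\
\epsilon^{-1}\operatorname{Re}\left(e^{-i\arg Y_+}r\right)(T)-\zeta\sin\left[\theta(T)-\beta_2\lambda I/16\right]&\to0.
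\end{aligned}\tag{7.9}
$$

*Closing the orbit.* A rotation of the circle returns to any neighbourhood of its starting point with bounded gaps. There is therefore an increasing sequence of integers $n_0$, with ratios of successive terms tending to 1, and integers $k$ such that $n_0\pi/m-2\pi k\to0$.

Fix integers $j$ and $j'$, to be chosen below, and take $n=n_0+j$. Consider the continuous map

$$F_n(\sigma,\lambda,\zeta)=\left(\frac w{\epsilon^2},\ \ \theta-2\pi k-\frac{j'\pi}2,\ \ \frac{\operatorname{Re}(e^{-i\arg Y_+}r)}\epsilon\right)_{\tau=T}.$$

A zero of $F_n$ gives (7.3) at $T$. Indeed, the second component makes $y\cdot\dot y=-2|Y_+||Y_-|\sin2\theta$ vanish, and makes $y$ a nonzero real multiple of $Y_+$. The first component then gives $h=w=0$, and the third gives $y\cdot q=y\cdot r=0$.

By (7.9), $F_n$ converges uniformly to

$$F=\left(\hat W(1),\ \ \frac{\alpha I}{16}-\chi,\ \ \zeta\sin\left[\frac{j\pi}m+\frac{(\alpha-\beta_2\lambda)I}{16}\right]\right),\qquad\chi=\frac{j'\pi}2-\frac{j\pi}m.$$

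Put $\nu=\beta_2\lambda_*/\alpha$. Suppose that, in addition to (7.8),

$$\sigma_*=\frac{16\chi}\alpha>0,\qquad\frac{j'\pi}2-\nu\chi\notin\pi\mathbb Z,\qquad-3\hat\Lambda\notin\{\pi^2,4\pi^2,9\pi^2,\dots\}. \tag{7.10}$$

Then $(\sigma_*,\lambda_*,0)$ is a zero of $F$. To see that it is nondegenerate, take a variation $(\sigma_1,\lambda_1,\zeta_1)$ in the kernel of the derivative. Let $W_1$ and $S_1$ be the induced variations of the solution of (7.7). They obey

$$\frac{dW_1}{d\bar\tau}=-\frac{\hat\Lambda}{\sigma_*}S_1-\frac3{32}\beta_1\lambda_*\sigma_*^2\lambda_1,\qquad\frac{dS_1}{d\bar\tau}=-3\sigma_*W_1.$$

Hence $d^2W_1/d\bar\tau^2=3\hat\Lambda W_1$ with $W_1(0)=W_1(1)=0$, and the last condition in (7.10) gives $W_1=0$. Then $S_1=\sigma_1$ is constant, and it vanishes because its integral does. The equation for $W_1$ now gives $\lambda_1=0$. Finally, the second condition in (7.10) gives $\zeta_1=0$.

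It follows that $F$ has Brouwer degree $\pm1$ on every sufficiently small ball about this zero. For all large $n$, therefore, $F_n$ has a zero, and these zeros can be chosen to converge to $(\sigma_*,\lambda_*,0)$.

On the corresponding solutions $h,x,\dot x,y,\dot y,q$ are $O(\epsilon)$. Also $w/\epsilon^2\to0$ uniformly on $[0,T]$, so

$$\ln u=\int_0^\tau w\,d\tau+O(\epsilon^2)\to0$$

uniformly. Reflection now gives exact solutions for all time whose amplitude tends to zero. By (4.6) their Ricci scalar is periodic and nonconstant, and by Section 3 they are complete. It remains only to satisfy (7.8) and (7.10).

*Choice of constants for $\Lambda=0$.* The range $41/128<\mu<41/32$ is the range $-15<\alpha<81$. Take $\kappa=0$ if $\alpha<0$, and $\kappa=1$ if $\alpha>0$. Then $\lambda_*^2=\alpha/\beta_1$ lies in $(0,1)$, and (7.8) holds with $\hat\Lambda=0$.

If $\nu$ is not an integer, (7.10) holds with $(j,j')=(0,\operatorname{sgn}\alpha)$. If $\nu/m$ is not an integer, it holds with $(j,j')=(-\operatorname{sgn}\alpha,0)$. One of these cases must occur, because

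$$41(\nu/m)^2-47\nu^2=\alpha\nu^2=\frac{\beta_2^2}{\beta_1}=\begin{cases}-15,&\kappa=0,\\3481/9,&\kappa=1.\end{cases}$$

The second value is not an integer. For the first, if $\nu$ and $\nu/m$ were both integers, then $(\nu/m)^2\equiv2\nu^2\pmod5$. Both would then be divisible by 5, and 25 would divide 15. This completes the proof of (A).

*Choice of constants for $\Lambda\ne0$.* Take $(j,j')=(0,\operatorname{sgn}\alpha)$, so that $\sigma_*=8\pi/|\alpha|$, and define $\hat\Lambda$ by (7.8).

If $\mu>41/128$, then $\alpha<81$, and taking $\kappa=1$ with $\lambda_*$ near 1 makes $\hat\Lambda>0$. If $\mu<41/32$, then $\alpha>-15$, and taking $\kappa=0$ with $\lambda_*$ near 1 makes $\hat\Lambda<0$. In either case (7.10) excludes only finitely many values of $\lambda_*$.

Successive values of $\epsilon$ have ratio tending to 1. To every small $\Lambda$ with the sign of $\hat\Lambda$ one can therefore assign an $n$ in such a way that $\Lambda/\epsilon^4\to\hat\Lambda$ as $\Lambda\to0$. This proves (C).

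## 8. Poynting Vectors for the Metric

In vacuum there is no matter against which to measure the speed of a wave, and Roberts [7] proposed using a Poynting vector instead. For the present solutions a conserved energy tensor is available. By (2.3), $\psi=R-4\Lambda$ obeys the Klein–Gordon equation exactly, so

$$T_{ab}=\nabla_a\psi\nabla_b\psi-\tfrac12g_{ab}\left(\nabla_c\psi\nabla^c\psi+\mu\psi^2\right) \tag{8.1}$$

has zero divergence. It measures the scalar part of the wave. For a unit timelike vector $U^a$, the Poynting vector $P^a=-T^{ab}U_b$ satisfies

$$P_aP^a=-\mu\psi^2(U^a\nabla_a\psi)^2-\tfrac14\left(\nabla_a\psi\nabla^a\psi+\mu\psi^2\right)^2. \tag{8.2}$$

This is strictly negative wherever $\psi\ne0$, because $U^a\nabla_a\psi=0$ implies $\nabla_a\psi\nabla^a\psi\ge0$. At such points every observer finds a timelike energy flux, both for the plane waves and for the wave packets of Section 6.

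For the plane waves of (A) and (C), $T_{ab}$ has the form of a perfect fluid tensor, with density plus pressure equal to $(dR/dt)^2$. Except at isolated times this is positive, and $\partial_t$ is then the unique timelike eigendirection. The curvature of each wave thus determines a rest frame, which moves more slowly than light relative to every observer.

## References

1. K. S. Stelle, Gen. Rel. Grav. **9** (1978) 353.
2. M. S. Madsen, Class. Quantum Grav. **7** (1990) 87.
3. T. Málek and V. Pravda, *Type III and N solutions to quadratic gravity*, arXiv:1106.0331.
4. M. Gürses, T. Ç. Şişman and B. Tekin, *New exact solutions of quadratic curvature gravity*, arXiv:1204.2215.
5. V. Pravda, A. Pravdová, J. Podolský and R. Švarc, *Exact solutions to quadratic gravity*, arXiv:1606.02646.
6. S. Heefer, L. F. Niehof and A. Fuster, *New class of non-Einstein pp-wave solutions to quadratic gravity*, arXiv:2406.19147.
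7. M. D. Roberts, *Exact nonnull wavelike solutions to gravity with quadratic Lagrangians*, Int. J. Mod. Phys. A **9** (1994) 167, gr-qc/9904007.
8. B. L. Giacchini, I. Kolář, V. Pravda and A. Pravdová, *Static spherically symmetric Kundt vacuum solutions of higher-derivative gravities*, arXiv:2605.14658.
9. P. Jizba and T. Lehečková, *Direct product geometries in n-dimensional linear and quadratic gravity*, arXiv:2611.12483.
10. H.-J. Schmidt, *On Ellis' programme within fourth order gravity*, gr-qc/0106036.
11. J. D. Barrow and S. Hervik, *On the evolution of universes in quadratic theories of gravity*, gr-qc/0610013.
12. D. Müller, M. E. S. Alves and J. C. N. de Araujo, *Isotropisation of quadratic gravity: scalar and tensor components*, arXiv:1103.3439.
13. A. Salvio, *Metastability in quadratic gravity*, arXiv:1902.09557.
14. J. D. Barrow and C. G. Tsagas, *On the stability of static ghost cosmologies*, arXiv:0904.1340.
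15. G. D. Birkhoff and D. C. Lewis, Ann. Mat. Pura Appl. **12** (1933) 117.
16. R. L. Devaney, Trans. Amer. Math. Soc. **218** (1976) 89.
17. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press (1973).
18. J.-L. Lehners and K. S. Stelle, *A safe beginning for the universe?*, arXiv:1909.01169.
19. R. S. Palais, Commun. Math. Phys. **69** (1979) 19.
20. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, Springer (1983), Chapter 5.
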